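\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,bm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bids}{\bm{b}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FPA}{$\gamma$-FPA}
\newcommand{\HYA}{$\gamma$-HYA}
\newcommand{\myparagraph}[1]{\smallskip\noindent\emph{#1}~}

\title{Welfare Loss in Hybrid Multi-Unit Auctions:\\
A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Welfare Loss in Hybrid Multi-Unit Auctions}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We revisit multi-unit auctions that collect at least a fraction $\gamma$ of
the winning bids. The main theorem of van Beek, Brokkelkamp and Sch\"afer
bounds their coarse correlated price of anarchy by
$1/(\gamma(1-e^{-1/\gamma}))$. We give a short, self-contained proof of this
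bound and of its tightness for every $\gamma\in(0,1]$. Each direction needs
only elementary integration, and no smoothness framework is used. The original
theorem also asserts that the bound is tight for the single-item hybrid
auction, which mixes the first and the second price with weights $\gamma$ and
$1-\gamma$. We show that this assertion is false for every $\gamma<1$: the
price of anarchy of that auction is exactly $1/(1-\gamma^{1/(1-\gamma)})$.
\end{abstract}

\section{Introduction}

\myparagraph{Motivation and Background.}
An auctioneer who sees the sealed bids of a first-price auction can let the
winners lower their bids and keep a share $\gamma$ of the savings as a bribe.
Van Beek, Brokkelkamp and Sch\"afer~\cite{BBS} asked how much welfare such
corruption destroys. They model it by the \emph{$\gamma$-hybrid auction}
(\HYA), whose prices are a convex combination of the winning bids and the
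highest losing bid. They also consider the wider class of
\emph{$\gamma$-approximate first-price auctions} (\FPA), in which the total
payment is at least $\gamma$ times the sum of the winning bids.

Their main theorem \cite[Section~4]{BBS} concerns the price of anarchy of
coarse correlated equilibria (CCE-POA) when bids are unrestricted. For
$\gamma\in(0,1]$ it makes three assertions:
\begin{enumerate}
\item[(a)] every multi-unit \FPA\ has CCE-POA at most
$1/(\gamma(1-e^{-1/\gamma}))$;
\item[(b)] this bound is tight;
\item[(c)] it is tight already for the single-item \HYA.
\end{enumerate}
They derive (a) from a smoothness argument built on a lemma of de Keijzer et
al.~\cite{KMST}, and they derive (b) from (c).

\myparagraph{Our Contributions.}
We give short proofs of (a) and (b). We do not prove (c) as stated, because it
holds only for $\gamma=1$.
\begin{enumerate}
\item We prove (a) in full generality, directly from the equilibrium
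conditions (Theorem~\ref{thm:main}).
\item We prove (b) for every $\gamma\in(0,1]$ by a two-bidder multi-unit
example (Theorem~\ref{thm:main}). For $\gamma=1$ it gives (c) as well.
\item For $\gamma<1$, we show that the distribution used for (c) in \cite{BBS}
is not an equilibrium, and that no other example can replace it. The
single-item \HYA\ has CCE-POA exactly $1/(1-\gamma^{1/(1-\gamma)})$
(Theorem~\ref{thm:hybrid}).
\end{enumerate}
The inequality behind (a) also gives the multi-unit bound of \cite{BBS} for
bidders who do not overbid (Corollary~\ref{cor:nob}). The proof of
Theorem~\ref{thm:main} is independent of the other results.

\myparagraph{Implications.}
As $\gamma$ tends to $0$, the worst \FPA\ becomes arbitrarily inefficient,
whereas the CCE-POA of the single-item \HYA\ tends to $1$. At $\gamma=1/2$ the
two values are $2.313\ldots$ and $4/3$. The reason for the difference is that
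the hybrid payment rule discourages overbidding by itself: in equilibrium, the
winning bid is on average at most the winner's value.

\myparagraph{Technical Merits.}
For the upper bound, each bidder considers bidding $t$ times their true
marginal values. We pair the $\ell$th item of an optimal allocation with the
$\ell$th lowest winning bid and integrate over $t$. This replaces the
smoothness definition, its extension theorem, the imported lemma on randomized
uniform bids, and the optimization over a smoothness parameter. In the lower
bound, the deviating bidder pays first prices. A deviation can therefore be
checked one marginal bid at a time, with no integration.

\myparagraph{Related Work.}
The ingredients of our upper bound are known, and the gain lies in how they
are combined. The weight $1/(1-t)$ is the deviation density in the first-price
analysis of Syrgkanis and Tardos~\cite{ST}. The closest argument is that of de
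Keijzer et al.~\cite{KMST}, from which we take the comparison with the ordered
winning bids. Bidding a multiple of one's values is a standard deviation; see,
e.g., \cite{LS}. Integrating the constraints given by deterministic deviations
is the approach of Hartline, Hoy and Taggart~\cite{HHT}; see also
\cite{CKST,FLN}. Recently, Kroll, Sch\"afer and Tsikiridis~\cite{KST} analyzed
multi-unit auctions with budgets by combining smoothness with a linear program.

Both of our lower bounds adapt the first-price example of
Syrgkanis~\cite{Syr}, as does the example in \cite{BBS}. The single-item
hybrid auction was already considered in \cite{ST}. Our analysis of it uses
the distribution function of the competing bid, as Feldman, Lucier and
Nisan~\cite{FLN} do for $\gamma=1$, and the truthful deviation, which
\cite{BBS} use under no-overbidding. We are not aware of an earlier
determination of its CCE-POA.

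\section{Preliminaries}

\myparagraph{Auction Formats.}
We use the model of \cite{BBS}. There are $k$ identical items and $n\ge2$
bidders. Bidder $i$ has marginal values $m_i(1)\ge\dots\ge m_i(k)\ge0$ and
values $x$ items at $v_i(x)=\sum_{j\le x}m_i(j)$. They submit marginal bids
$b_i(1)\ge\dots\ge b_i(k)\ge0$, and the $k$ highest bids in the profile
$\bids$ win one item each. We denote the winning bids by
$\beta_1(\bids)\le\dots\le\beta_k(\bids)$. Bidder $i$ receives $x_i(\bids)$
items, pays $p_i(\bids)$, and has utility
$u_i(\bids)=v_i(x_i(\bids))-p_i(\bids)$. Payments are always non-negative and
\emph{individually rational}, meaning that $p_i(\bids)$ is at most the sum of
$i$'s winning bids.

The auction is a \emph{\FPA} if
$\sum_ip_i(\bids)\ge\gamma\sum_\ell\beta_\ell(\bids)$ for all $\bids$. One
example is the \emph{\HYA}, in which a winning bid $y$ costs
$\gamma y+(1-\gamma)\bar p$, where $\bar p$ is the highest losing bid.

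Our upper bounds hold for every tie-breaking rule. The examples have two
bidders and break ties as in \cite{BBS}: in favor of bidder~2 at zero, and in
favor of bidder~1 at any positive bid.

\myparagraph{Equilibria and the Price of Anarchy.}
A random profile $\bids$ is a \emph{coarse correlated equilibrium} (CCE) if
$\E[u_i(\bids)]\ge\E[u_i(\bids_i',\bids_{-i})]$ for every bidder $i$ and every
fixed bid vector $\bids_i'$. Its welfare is $\SW=\E[\sum_iv_i(x_i(\bids))]$.
The \emph{CCE-POA} is the supremum of $\OPT/\SW$ over all valuations and all
CCE, where $\OPT$ is the largest total value of an allocation. For a given CCE
we write
\[
U=\E\Big[\sum_iu_i(\bids)\Big]
\qquad\text{and}\qquad
B=\E\Big[\sum_{\ell=1}^k\beta_\ell(\bids)\Big].
\]
Bidding zero guarantees non-negative utility, so expected payments are finite
in a CCE. Welfare is utility plus payments, so a \FPA\ satisfies
$\SW\ge U+\gamma B$. We write $y^+=\max\{y,0\}$.

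\section{Overbidding}

\subsection{Multi-Unit Auction}

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,1]$. Every multi-unit \FPA\ satisfies
\[
\text{CCE-POA}\le\frac{1}{\gamma(1-e^{-1/\gamma})}.
\]
No smaller bound holds for all multi-unit \FPA, even with two bidders. For
$\gamma=1$, the single-item first-price auction attains the bound.
\end{theorem}

\begin{proof}
\emph{Upper bound:}
Fix a CCE $\bids$. Build an optimal allocation by handing out the $k$ items
one at a time, and let $w_\ell$ be the value added by the $\ell$th item. Then
$\OPT=\sum_\ell w_\ell$. If item $\ell$ is the $j$th item given to bidder $i$,
then $w_\ell=m_i(j)$ and $j\le\ell$.

Let $t\in[0,1)$, and suppose that $i$ alone deviates to the bids
$tm_i(1),\dots,tm_i(k)$. By individual rationality, $i$ keeps at least a
fraction $1-t$ of the value they win. If $tw_\ell>\beta_\ell(\bids)$, they win
a $j$th item: their first $j$ bids exceed $\beta_\ell(\bids)$, and at most
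$k-\ell\le k-j$ opposing bids do. Summing the equilibrium conditions of all
bidders therefore gives
\begin{equation}\label{eq:key}
\frac{U}{1-t}\;\ge\;
\E\Big[\sum_{\ell=1}^k w_\ell\,\one\{tw_\ell>\beta_\ell(\bids)\}\Big].
\end{equation}
Integrate over $t\in[0,c]$, where $c=1-e^{-1/\gamma}$. Since
$\int_0^c dt/(1-t)=1/\gamma$ and
$\int_0^c w\,\one\{tw>\beta\}\,dt=(cw-\beta)^+\ge cw-\beta$, we get
$U/\gamma\ge c\,\OPT-B$. Hence $\SW\ge U+\gamma B\ge\gamma c\,\OPT$.

\myparagraph{Tight lower bound:}
Let $v_1(x)=x$ and $v_2(x)=0$, so that $\OPT=k$. Bidder~1 pays their winning
bids. Bidder~2 pays the least non-negative amount that makes the total payment
at least $\gamma\sum_\ell\beta_\ell$. This amount is at most the sum of
bidder~2's winning bids, so the auction is a \FPA.

Put $a=e^{-1/\gamma}$ and $r=\lceil\gamma k\rceil$. Draw $T\in[0,1-a]$ with
$\P[T\le t]=a/(1-t)$. Bidder~2 bids $T$ on all $k$ items. Bidder~1 bids $T$ on
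$r$ items and $0$ on the rest. If $T=0$, which has probability $a$, bidder~2
wins everything. Otherwise bidder~1 wins $r$ items and pays $rT\ge\gamma kT$.
Thus bidder~2 never pays and cannot do better. Bidder~1 has expected utility
\[
r\int_0^{1-a}(1-t)\,\frac{a}{(1-t)^2}\,dt=\frac{ra}{\gamma}\ge ka.
\]
In any deviation of bidder~1, a marginal bid $y$ wins only if $T\le y$, so it
earns at most $(1-y)^+\,\P[T\le y]\le a$ in expectation. No deviation earns
more than $ka$, and the profile is a CCE.

Its welfare is $r(1-a)$. The ratio $k/(r(1-a))$ tends to $1/(\gamma(1-a))$ as
$k\to\infty$, and equals it whenever $\gamma k$ is an integer. For
$\gamma=k=1$ the auction is the first-price auction. \qed
\end{proof}

\subsection{Single-Item \HYA}

We first explain why the example for (c) in \cite[Section~4]{BBS} fails. After
scaling, it has values $1$ and $0$, and both bidders submit the same bid, with
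distribution function $1-\gamma+\gamma a/(1-t)$ on $[0,1-a]$, where
$a=e^{-1/\gamma}$. Bidder~1 loses when this bid is zero, and has expected
utility $a$. By bidding a small $\varepsilon>0$ instead, bidder~1 wins on the
atom at zero and earns at least $(1-\varepsilon)(1-\gamma+\gamma a)$. For
$\gamma<1$ and small $\varepsilon$ this exceeds $a$. The computation of the
deviation utility in \cite{BBS} integrates only the density and omits the
atom.

The next theorem gives the correct value. Since $k=1$, we treat $v_i$ and
$b_i$ as numbers.

\begin{theorem}\label{thm:hybrid}
Let $\gamma\in(0,1)$ and $q=\gamma^{1/(1-\gamma)}$. The CCE-POA of the
single-item \HYA\ is $1/(1-q)$.
\end{theorem}

\begin{proof}
\emph{Upper bound:}
Fix a CCE. Let $A_i$ be the event that $i$ wins, and let
$X_i=\max_{j\ne i}b_j$. Bidding $v_i$ would earn $(1-\gamma)(v_i-X_i)^+$,
whereas
\[
u_i(\bids)\le\gamma(v_i-b_i)\one_{A_i}+(1-\gamma)(v_i-X_i)^+.
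\]
As $\gamma>0$, the equilibrium condition forces
$\E[v_i\one_{A_i}]\ge\E[b_i\one_{A_i}]$.

Normalize so that $v_1=\max_iv_i=1$, and write $X=X_1$ and
$u=\E[u_1(\bids)]$. On $A_1$ the payment is at least $X$, and on $A_i$ with
$i\neq1$ we have $b_i=X$. Therefore
\begin{equation}\label{eq:welfare}
\SW\;\ge\;u+\E[X\one_{A_1}]+\sum_{i\ne1}\E[b_i\one_{A_i}]\;=\;u+\E[X].
\end{equation}
Let $G(t)=\E[(t-X)^+]=\int_0^t\P[X<s]\,ds$. If bidder~1 wins with a bid $t$,
their utility is $(1-t)+(1-\gamma)(t-X)$. For $t\in[0,1)$, the equilibrium
condition thus gives
\[
(1-t)\,\P[X<t]+(1-\gamma)G(t)\le u.
\]
Multiply by $(1-t)^{\gamma-2}$. The left side becomes, almost everywhere, the
derivative of $(1-t)^{\gamma-1}G(t)$, which is Lipschitz on $[0,1-q]$.
Integrating over this interval and using $q^{\gamma-1}=1/\gamma$, we obtain
\[
\frac{G(1-q)}{\gamma}\le u\,\frac{q^{\gamma-1}-1}{1-\gamma}=\frac u\gamma.
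\]
So $u\ge G(1-q)\ge1-q-\E[X]$, and \eqref{eq:welfare} yields $\SW\ge1-q$.

\myparagraph{Tight lower bound:}
Take values $1$ and $0$, and now put $u=q^\gamma=q/\gamma$. Draw
$X\in[0,1-q]$ with distribution function $F(t)=u(1-t)^{-\gamma}$. On this
interval $G(t)=u(1-(1-t)^{1-\gamma})/(1-\gamma)$, so
\begin{equation}\label{eq:flat}
(1-t)F(t)+(1-\gamma)G(t)=u
\quad\text{and}\quad
1-q-\E[X]=G(1-q)=u.
\end{equation}
Fix $\varepsilon\in(0,q)$. Since $\P[X=0]=u>q$, we may use extra randomness to
choose an event $L\subseteq\{X=0\}$ of probability $q-\varepsilon$. Bidder~2
bids $X$. Bidder~1 bids $0$ on $L$ and $X+\varepsilon$ otherwise.

Bidder~2 wins exactly on $L$, pays nothing, and cannot do better. Outside $L$,
bidder~1 wins and pays $X+\gamma\varepsilon$. By \eqref{eq:flat}, their
expected utility is at least
\[
(1-q+\varepsilon)-\E[X]-\gamma\varepsilon\ge u,
\]
while a fixed bid $t\le1-q$ earns at most $u$. The bid $1-q$ always wins, so
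higher bids only cost more. Hence the profile is a CCE. Its welfare is
$1-q+\varepsilon$, and $\varepsilon$ can be arbitrarily small. \qed
\end{proof}

For $\gamma\in(0,1)$, the inequality $\ln\gamma<\gamma-1$ gives $q<1/e$, and
so
\[
1-q\;>\;1-\frac1e\;=\;\int_0^1e^{-s}\,ds\;>\;\int_0^1e^{-s/\gamma}\,ds
\;=\;\gamma(1-e^{-1/\gamma}).
\]
Thus assertion (c) fails for every $\gamma<1$.

\section{No Overbidding}

Suppose now that bids must satisfy $\sum_{j\le x}b_i(j)\le v_i(x)$ for all $i$
and $x$. The deviations in both upper bounds above obey this restriction, so
both bounds remain valid. In particular, since $q<\gamma$,
Theorem~\ref{thm:hybrid} improves the single-item bound $1/(1-\gamma)$ of
\cite[Section~5]{BBS}. The multi-unit bound of that section follows from
\eqref{eq:key} by changing the range of integration.

\begin{corollary}\label{cor:nob}
Let $\gamma\in[0,1)$, and let $z>1$ solve $z-\ln z=(2-\gamma)/(1-\gamma)$. If
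$\gamma\ln z\le1$, then every multi-unit \FPA\ without overbidding has CCE-POA
at most $(1-\gamma)z$.
\end{corollary}

In the notation of \cite{BBS},
$z=-\mathcal{W}_{-1}(-e^{-(2-\gamma)/(1-\gamma)})$, and the condition
$\gamma\ln z\le1$ is their range $\gamma\le0.607\ldots$.

\begin{proof}
The derivation of \eqref{eq:key} does not involve $\gamma$. Integrating it
over $[0,1-1/z]$ gives $(1-1/z)\,\OPT\le U\ln z+B$. We have
$U\le\SW-\gamma B$, and $B\le\SW$ because nobody overbids. Hence
\[
(1-1/z)\,\OPT\le\SW\ln z+(1-\gamma\ln z)B\le\big(1+(1-\gamma)\ln z\big)\SW.
\]
By the choice of $z$, the last factor equals $(1-\gamma)(z-1)$. Dividing by
$1-1/z$ proves the claim. \qed
\end{proof}

\section{Conclusion and Future Work}

The bound $1/(\gamma(1-e^{-1/\gamma}))$ is the exact worst case over all
multi-unit \FPA, while the single-item \HYA\ is strictly more efficient for
every $\gamma\in(0,1)$. Our multi-unit example needs both several items and a
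payment rule that favors one bidder. It therefore leaves two cases with
overbidding undetermined for $\gamma<1$: the multi-unit \HYA, and the worst
single-item \FPA. Both values lie between those of Theorems~\ref{thm:hybrid}
and~\ref{thm:main}.

\end{document}
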